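# Orientational locking of two-species vortex lattices in a mixture of mass-imbalanced Bose and Fermi superfluids

Claude

*Autonomous unpublished manuscript*

Two superfluids of different mass that rotate together carry different densities of vortices. Coexisting vortex lattices have been seen in lithium-6 and potassium-41. For a generic mass ratio, however, two triangular lattices cannot be commensurate, and their mutual arrangement has remained undetermined. Here we solve this problem in the lowest Landau level at weak inter-species coupling. For almost every mass ratio we obtain the exact second-order ground-state energy, minimized over all vortex configurations, periodic or not. Low-energy states consist locally of two triangular lattices whose relative angle maximizes an explicit function. For lithium-6 pairs and potassium-41 this angle lies between 25° and 28°, whatever the densities, the intra-species repulsions and the sign of the coupling. The vortex matter is therefore locally chiral.

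## I. Introduction

A rotating superfluid arranges its vortices in a triangular lattice. In the lowest Landau level (LLL), the optimality of this lattice among all configurations was established only recently [1, 2], using a Fourier certificate for the Gaussian [3]. Rigidity theorems followed for a single species on a fixed torus [2] and in a harmonic trap [4].

Less is known for two species. Yao *et al.* observed simultaneous vortex lattices in a ⁶Li–⁴¹K superfluid mixture, found strong signs of their coupling, and raised the question of their structure [5]. For equal masses, Mueller and Ho found the phase diagram of two displaced copies of one lattice [6], which Luo and Wei have now proved [7]. Jiang *et al.* treated the Bose-Fermi case, mainly at equal vortex densities [8]. For unequal masses, there are studies of locking in finite clouds [9, 10] and of commensurate patterns at special mass ratios [11].

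Mingarelli and Barnett noted that other mass ratios leave two incommensurate triangular lattices when the coupling vanishes [11]. The interaction energy of two such rigid lattices depends on neither their displacement nor their angle. To our knowledge, no previous work determines how a weak coupling resolves this degeneracy.

Here we show that it selects an angle, and we compute that angle for the lithium-potassium mixture. Each lattice is slightly distorted by the other, and the energy gained depends on their relative orientation. This mechanism is due to Novaco and McTague, who derived it in the harmonic approximation for adsorbed monolayers [12]. We prove that for two vortex lattices it gives the global minimum.

There are two obstacles. Firstly, the gain is only quadratic in the coupling, so dilute defects, grains or slow strains might compete with it. We control them by a stability estimate whose constant is independent of the system size. Secondly, the lattices have gapless modes, and a low-energy state need not be near any single pair of crystals. We therefore expand about a different pair at every point, and recover the sharp constant from an exact relation between the certificate of [3] and the Bogoliubov matrix.

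## II. Rotating two-species superfluid

Let species 1 be the fermion pairs and species 2 the bosons, with mass ratio $r=m_2/m_1$. We use the planar LLL mean-field model with quartic interactions [6]. For the fermions this describes the molecular side of the crossover, or a Ginzburg-Landau pair field.

Identify the plane with $\mathbb C$, and take the magnetic lengths to be $\ell_1=1$ and $\ell_2=r^{-1/2}$. A *state* is a pair of bounded functions $\psi_j=F_j(z)e^{-|z|^2/4\ell_j^2}$, with $F_j$ entire, whose densities $\rho_j=|\psi_j|^2$ satisfy $\langle\rho_j\rangle=1$. Here $\langle\cdot\rangle$ is a fixed generalized (Banach) limit of the averages over the discs $B_R$ as $R\to\infty$. It equals the ordinary mean whenever that exists. The energy per area is

$$E=\tfrac12\lambda_1\langle\rho_1^2\rangle+\tfrac12\lambda_2\langle\rho_2^2\rangle+\alpha\langle\rho_1\rho_2\rangle. \tag{1}$$

The mean particle densities are absorbed into the fixed constants $\lambda_j>0$ and the coupling $\alpha\in\mathbb R$. Let $e(\alpha)$ be the infimum of $E$ over all states.

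Let $\mathbb E=\mathbb Z[e^{i\pi/3}]$ and $\Lambda=K_0\mathbb E$ with $K_0^2=4\pi/\sqrt3$. This is the triangular lattice of cell area $2\pi$. Put

$$x\wedge y=\operatorname{Im}(\bar xy),\quad s(k)=|k|^2/K_0^2,\quad g(k)=e^{-|k|^2/2},\quad \beta=\sum_{K\in\Lambda}g(K)=1.159595\ldots$$

The nonzero values of $s$ on $\Lambda$ form the set $\mathcal L=\{1,3,4,7,9,\dots\}$. We call $r$ *nonresonant* if, for some $c,\nu>0$,

$$|n-rm|\ge c\,(n+m)^{-\nu}\qquad\text{for all }n,m\in\mathcal L. \tag{2}$$

This holds for almost every $r$, and for every rational that is not a quotient of two members of $\mathcal L$.

Define

$$A(k)=2\sum_{K\in\Lambda}g(k+K)-\beta,\qquad \gamma(k)=\sum_{K\in\Lambda}g(k+K)e^{iK\wedge k},\qquad \chi=2g\,\frac{A-\operatorname{Re}\gamma}{A^2-|\gamma|^2}. \tag{3}$$

The functions $A$ and $\gamma$ are the known Bogoliubov coefficients of the LLL lattice [13], and $\chi$ is its static density response. Set

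$$S_1(\theta)=\sum_{K\ne0}g(K)\,\chi(\sqrt r\,e^{i\theta}K),\quad S_2(\theta)=\sum_{K\ne0}g(K)\,\chi(e^{i\theta}K/\sqrt r),\quad S=\frac{S_1}{\lambda_1}+\frac{S_2}{\lambda_2}. \tag{4}$$

These series converge uniformly, by (2) and the elementary Lemma 4 below. They are even and have period 60°, so we reduce angles to $[0°,30°]$. Let $\Theta$ be the set of maximizers of $S$.

A *perfect lattice* is an LLL function of mean density one whose density is periodic on a triangular lattice with one zero per cell.

**Theorem 1.** *Let $r$ be nonresonant. As $\alpha\to0$,*

$$e(\alpha)=\tfrac12\beta(\lambda_1+\lambda_2)+\alpha-\tfrac12\alpha^2\max_\theta S(\theta)+o(\alpha^2). \tag{5}$$

*For any states with $E\le e(\alpha)+o(\alpha^2)$, one can assign perfect lattices $\phi_1^x,\phi_2^x$ to each point $x$, with relative angle $\theta(x)$, such that for every fixed $R$*

$$\Big\langle\sup_{|y-x|\le R}|\psi_j(y)-\phi_j^x(y)|^2\Big\rangle=O(\alpha^2),\qquad \big\langle\operatorname{dist}(\theta(x),\Theta)\big\rangle\to0. \tag{6}$$

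To five digits, the ratio of the mass of ⁴¹K to that of a ⁶Li pair is $3.4049=79\cdot431/10^4$. This number is nonresonant, because the prime $431\equiv2\pmod3$ divides members of $\mathcal L$ only to even powers.

**Theorem 2.** *For $r=3.4049$ and all $\lambda_1,\lambda_2>0$, we have $\Theta\subset(25°,28°)$.*

We use the Fourier transform $\hat u(k)=(2\pi)^{-1}\int u(x)e^{ik\wedge x}dx$, with plane waves $e_k(x)=e^{ix\wedge k}$. With this convention $\Lambda$ is its own reciprocal lattice. We write $m[u]$ for the function whose transform is $m\hat u$.

Apart from textbook facts, the proofs use one external result.

**Gaussian certificate** [3; 2, Proposition 4.3]. *There are a real radial Schwartz function $f$, a constant $a_0>0$ and a set $\mathcal N\supset\mathcal L$ of positive integers such that $f=g$ and $\hat f=0$ on $\Lambda\setminus\{0\}$, and*

$$\min\{g-f,\hat f\}\ge a_0e^{-17\pi s/50}\operatorname{dist}(s,\mathcal N)^2 .$$

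The function and its estimates come from the computer-assisted work [3]. The displayed bound is derived from those estimates in [2], where it is called (G). We quote it without reproving it.

Put $W=g-f+\hat f$. Then $W\ge0$ and $W=0$ on $\Lambda\setminus\{0\}$, and Poisson summation gives $W(0)=\beta$. Moreover,

$$|m|^2\le C_m\,W/g\quad\text{for every }m\in C_c^\infty\text{ vanishing on the circles }s=1,2,3,\dots \tag{7}$$

## III. Rigidity of single-species vortex lattices

We first study one species, with $\ell=1$. The magnetic translations $T_a\psi(x)=e^{ia\wedge x/2}\psi(x-a)$ obey $T_aT_b=e^{ia\wedge b/2}T_{a+b}$. For square-integrable LLL functions let $\mathcal A_{\phi,\psi}(k)=(2\pi)^{-1}\int\bar\phi\,T_k\psi$. We need two classical identities [14, 15]:

$$\widehat{\bar\phi\psi}=\sqrt g\,\mathcal A_{\phi,\psi}, \tag{8}$$

$$\mathcal F(p,q):=\mathcal A_{\psi,\psi}(p+\tfrac q2)\,\overline{\mathcal A_{\psi,\psi}(p-\tfrac q2)}\quad\text{equals its own Fourier transform in }p. \tag{9}$$

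The first is the LLL form factor, and the second is a case of Moyal's formula. The Bargmann transform identifies polynomially bounded LLL functions with tempered distributions on the line. Both identities therefore extend to such functions by continuity, in the sense of distributions.

The perfect lattices form a compact four-dimensional manifold $\mathcal M$, parametrized by a phase, a translation and a rotation. If $\phi\in\mathcal M$ has lattice $\Lambda$, then $T_K\phi=\eta_K\phi$ with $|\eta_K|=1$, and

$$|\phi|^2=\sum_K\eta_K\sqrt{g(K)}\,e_K .$$

For a polynomially bounded LLL function $h$, put $\delta=2\operatorname{Re}(\bar\phi h)$ and $\mathbf a=(\mathcal A_{\phi,h},\mathcal A_{h,\phi})^T$. The multiplication law and (8) give

$$\hat\delta(k+K)=\eta_K\sqrt{g(k+K)}\;v_K(k)^\dagger\mathbf a(k),\qquad v_K=(e^{iK\wedge k/2},e^{-iK\wedge k/2})^T. \tag{10}$$

The first inequality below is the deficit formula of [1, 2], adapted to the infinite plane.

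**Lemma 1.** *Let $\psi$ be a bounded LLL function with $\langle\rho\rangle=1$, and let $\mu$ be the spectral measure of the autocorrelation of $\rho-1$. Then*

$$D:=\langle\rho^2\rangle-\beta\ \ge\int\frac Wg\,d\mu,\qquad\int e^{|k|^2/4}d\mu\le2\langle\rho^2\rangle. \tag{11}$$

*Proof.* Let $\psi_R$ be the LLL projection of $1_{B_R}\psi$, and let $\mathcal A=\mathcal A_{\psi_R,\psi_R}$. By (9) at $q=0$, $|\mathcal A|^2$ is its own transform. Together with (8), this gives

$$\int|\psi_R|^4=\int g|\mathcal A|^2=\int W|\mathcal A|^2,\qquad \int\sqrt g\,|\mathcal A|^2=2\int g^2|\mathcal A|^2\le2\int|\psi_R|^4 .$$

The projection has a Gaussian kernel, so $\psi_R-1_{B_R}\psi$ is bounded and decays like a Gaussian away from $\partial B_R$. Divide by $|B_R|$ and pass to the limit. For every $m\in C_c^\infty$ with $|m|^2\le W/g$ we obtain

$$\langle\rho^2\rangle\ge\langle|m[\rho]|^2\rangle=|m(0)|^2+\int|m|^2d\mu .$$

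Letting $|m|^2$ increase to $W/g$ proves the first inequality. The second follows in the same way, with $|m|^2$ increasing to $g^{-1/2}$. ∎

Since 2 is inert and 3 is ramified in $\mathbb E$,

$$6z\in\mathbb E\ \text{ and }\ |z|^2\in\mathbb Z\quad\Longrightarrow\quad z\in\mathbb E. \tag{12}$$

**Lemma 2.** *For $k\notin\Lambda$, the vectors $v_K(k)$ with $s(k+K)\notin\mathbb Z$ span $\mathbb C^2$. Also,*

$$\mathsf M(k):=\sum_KW(k+K)\,v_Kv_K^\dagger=\begin{pmatrix}A&\gamma\\ \bar\gamma&A\end{pmatrix}. \tag{13}$$

*Hence $\mathsf M$ is positive definite off $\Lambda$, and $\chi=g\,v_0^\dagger\mathsf M^{-1}v_0$.*

*Proof.* The set $Z=\{K:s(k+K)\in\mathbb Z\}$ is empty or a coset of $\{K:2k\cdot K\in K_0^2\mathbb Z\}$. Two vectors $v_K,v_{K'}$ are parallel exactly when $K-K'$ lies in the proper subgroup $H=\{K:K\wedge k\in2\pi\mathbb Z\}$.

If the first claim fails, $Z$ and one coset of $H$ cover $\Lambda$. Either $Z=\Lambda$, which gives $i\sqrt3\,k\in\Lambda$, or both cosets have index two, which gives $2k\in\Lambda$. In both cases $Z$ is nonempty and $6k\in\Lambda$. Then (12) gives $k\in\Lambda$, a contradiction.

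By Poisson summation, $f$ and $\hat f$ contribute equally to the off-diagonal entry of (13), so they cancel. On the diagonal,

$$\sum_K(\hat f-f)(k+K)=\sum_K(g-W)(K)e^{iK\wedge k}=\sum_Kg(k+K)-\beta.\qquad∎$$

Let $\xi(k)=\sin(\pi s)/(\pi s)$. The next lemma classifies the functions whose density has its spectrum on the integer circles. Eisenstein arithmetic was used for the corresponding question on a torus in [2].

**Lemma 3.** *Let $\psi$ and $h$ be polynomially bounded LLL functions, and let $\phi\in\mathcal M$.*

*(a) If $\xi[\,|\psi|^2-1]=0$, then $\psi\in\mathcal M$.*

*(b) If $\xi[\operatorname{Re}\bar\phi h]=0$, then $h$ is tangent to $\mathcal M$ at $\phi$.*

*Proof.* Fix an even Schwartz function $\omega\ge0$ with integral one, positive on the closed disc $B_2$, whose transform is compactly supported in $s<1$.

(a) The hypothesis gives $\omega*\rho=1$. Hence $\psi$ is bounded, by the mean-value inequality for entire functions.

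The hypothesis also gives $e^{2\pi is}\mathcal A_{\psi,\psi}=\mathcal A_{\psi,\psi}$, and so $e^{i\sqrt3\,p\cdot q}\mathcal F=\mathcal F$. By (9), $\mathcal F$ is invariant under $p\mapsto p\pm i\sqrt3\,q$.

Let $\Sigma$ be the support of $\hat\rho$, divided by $K_0$. Its points have integer squared modulus. The invariance shows that $x,y\in\Sigma$ implies $y\pm i\sqrt3(x-y)\in\Sigma$. Taking squared moduli gives

$$6\,x\cdot y\pm2\sqrt3\,x\wedge y\in\mathbb Z .$$

This says $6\bar xy\in\mathbb E$, and so $\bar xy\in\mathbb E$ by (12).

If $z_i$ are the zeros of $\psi$, then $\Delta\log\rho=4\pi\sum_i\delta_{z_i}-2$. Thus $\rho$ is not constant, and $\Sigma$ contains some $x\ne0$. The $\mathbb E$-span of $\Sigma$ lies in $\bar x^{-1}\mathbb E$, so it equals $c\,\mathbb E$ for some $c\ne0$. Also $N=|c|^2\in\mathbb E\cap\mathbb R=\mathbb Z$.

A bounded function with spectrum in a lattice is periodic, here with cell area $2\pi/N$. Integrating $\Delta\log\rho$ over a cell gives $1/N$ zeros per cell. Hence $N=1$ and $\psi\in\mathcal M$.

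(b) Rotate so that $\phi$ has lattice $\Lambda$. By (10), $\xi(k+K)\,v_K^\dagger\mathbf a=0$ for all $K$. Lemma 2 shows that $\mathbf a$ is supported on $\Lambda$.

Write $\mathcal A=\mathcal A_{\phi,h}$ and work near $k=0$. The equation for $K=0$ gives $\mathcal A(k)=-\mathcal A_{h,\phi}(k)=-\overline{\mathcal A(-k)}$. For $s(K)=1$ the equation then becomes

$$(|k|^2+2k\cdot K)(K\wedge k)\,\mathcal A=0 .$$

Adding the equations for $\pm K$ gives $\operatorname{Im}(\bar K^2k^2)\mathcal A=0$. Two nonparallel choices of $K$ give $k^2\mathcal A=\bar k^2\mathcal A=0$.

So near the origin $\mathcal A$ is a combination of $\delta_0$, $\partial\delta_0$, $\bar\partial\delta_0$ and $\partial\bar\partial\delta_0$. The reality condition leaves four real parameters. They determine $\mathcal A$ by quasi-periodicity, and hence determine $h$. The four-dimensional tangent space consists of solutions, so it contains all of them. ∎

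**Proposition 1.** *For $\psi$ as in Lemma 1, there are perfect lattices $\phi^x$ and a function $b\ge0$ such that*

$$|\psi(y)-\phi^x(y)|\le C(1+|y-x|)^5\,b(x),\qquad\langle b^2+b^4\rangle\le CD. \tag{14}$$

*The constant $C$ is universal.*

*Proof.* Let $d(x)$ be the distance from $\psi$ to $\mathcal M$ in $L^2(B_2(x))$, and choose a minimizer $\phi^x$ measurably.

By analyticity, restriction to a unit disc embeds $\mathcal M$ in $L^2$. Tangent vectors to $\mathcal M$ grow at most quadratically. Hence, for $\phi,\phi'\in\mathcal M$,

$$|\phi(y)-\phi'(y)|\le C(1+|y-x|)^2\,\|\phi-\phi'\|_{L^2(B_1(x))}.$$

Apply this along a monotone path in $x+\mathbb Z^2$ from $x$ to the site nearest $y$, and use the mean-value inequality at the last site. This gives the first bound in (14), with

$$b(x)=\sum_{j\in\mathbb Z^2}(1+|j|)^{-3}d(x+j).$$

For $p=2,4$ we have $\langle b^p\rangle\le C\langle d^p\rangle$. Positivity of $\omega$ gives

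$$d^2\le C(1+|\omega*\rho-1|). \tag{15}$$

Let $\xi_l$ be $\xi$ times a smooth cutoff equal to one on $B_l$, and put

$$\mathcal E_n(x)=|\omega*\rho-1|^2(x)+\sum_{l\le n}\int_{B_n(x)}|\xi_l[\rho-1]|^2 .$$

By (7) and (11), $\langle\mathcal E_n\rangle\le C_nD$. We claim that for each $\varepsilon>0$ there is an $n$ such that, for all bounded LLL functions and all $x$,

$$d^2\le n\,\mathcal E_n+\varepsilon b^2. \tag{16}$$

Otherwise, after translation, there are functions $\psi_n=\phi_n+d_nu_n$ that violate (16) at $x=0$. Here $\phi_n$ is the minimizer and $\|u_n\|_{L^2(B_2)}=1$. By (15), $d_n$ is bounded. The first bound in (14) gives $|u_n(y)|\le C\varepsilon^{-1/2}(1+|y|)^5$.

By Montel's theorem, along a subsequence $u_n\to u\ne0$ locally uniformly, $\phi_n\to\phi$ and $d_n\to d_\infty$. Since $\mathcal E_n(0)/d_n^2\to0$, dominated convergence gives

$$\xi\big[2\operatorname{Re}\bar\phi u+d_\infty|u|^2\big]=0 .$$

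If $d_\infty>0$, Lemma 3(a) puts the limit of $\psi_n$ in $\mathcal M$, which forces $d_\infty=0$. If $d_\infty=0$, Lemma 3(b) makes $u$ tangent to $\mathcal M$. But each $u_n$ is normal to $\mathcal M$ in $L^2(B_2)$, so $u=0$. Both cases are contradictory, and (16) follows.

Average (16) with $\varepsilon$ small to obtain $\langle d^2\rangle\le CD$. Finally, (15) implies $d^4\le C(d^2+|\omega*\rho-1|^2)$, so $\langle d^4\rangle\le CD$. ∎

## IV. Orientational locking of two-species vortices

We now prove Theorem 1. Put $\tilde\rho_j=\rho_j-1$, $D_j=\langle\rho_j^2\rangle-\beta\ge0$, $D=D_1+D_2$ and $I=\langle\tilde\rho_1\tilde\rho_2\rangle$. Then

$$\Delta E:=E-\tfrac12\beta(\lambda_1+\lambda_2)-\alpha=\tfrac12(\lambda_1D_1+\lambda_2D_2)+\alpha I. \tag{17}$$

We write the arguments for species 1. Those for species 2 follow by rescaling.

**Upper bound.** Take perfect lattices $\phi_1,\phi_2$ at relative angle $\theta$, with wave-vector lattices $\Lambda$ and $\Lambda_2=\sqrt r\,e^{i\theta}\Lambda$. Write $|\phi_2|^2=\sum_{Q\in\Lambda_2}c_Qe_Q$, where $|c_Q|^2=g(Q/\sqrt r)$. Nonresonance gives $\Lambda\cap\Lambda_2=\{0\}$, so $I=0$ for this pair.

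Let $h=\sum_Qu_QT_{-Q}\phi_1$, summed over a finite symmetric set of nonzero $Q\in\Lambda_2$. Replace $\phi_1$ by $\phi_1+\alpha h$, normalized. As in (10), the coefficient of $e_{Q+K}$ in $\delta=2\operatorname{Re}\bar\phi_1h$ is

$$\eta_K\sqrt{g(Q+K)}\;v_K(Q)^\dagger\mathbf a_Q,\qquad\mathbf a_Q=(u_Q,\bar u_{-Q})^T .$$

These frequencies are distinct, and none lies in $\Lambda$. Also $\langle|\phi_1|^2|T_Q\phi_1|^2\rangle=\sum_Kg(Q+K)$. Therefore

$$D_1=\alpha^2\big\langle\delta^2+2(|\phi_1|^2-\beta)|h|^2\big\rangle+O(\alpha^3)=\alpha^2\sum_Q\mathbf a_Q^\dagger\mathsf M(Q)\mathbf a_Q+O(\alpha^3).$$

The first-order change of $I$ is $\alpha\sum_Q\bar c_Q\sqrt{g(Q)}\,v_0^\dagger\mathbf a_Q$. Choose

$$\mathbf a_Q=-\lambda_1^{-1}c_Q\sqrt{g(Q)}\,\mathsf M(Q)^{-1}v_0 .$$

The choices for $\pm Q$ are consistent, because $A$ and $\gamma$ are even and $c_{-Q}=\bar c_Q$. They contribute $-(\alpha^2/2\lambda_1)\sum_Q|c_Q|^2\chi(Q)$ to $\Delta E$.

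Perturb species 2 likewise. Let $\alpha\to0$, and then let the finite sets exhaust the lattices. Choosing $\theta\in\Theta$ gives the upper bound in (5).

**Lower bound.** Apply Proposition 1 to each species, and let $\theta(x)$ be the angle between the lattices of $\phi_1^x$ and $\phi_2^x$. The main estimate is the following.

**Proposition 2.** *For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every state with $D\le1$ satisfies*

$$|I|\le\sum_{j=1,2}\sqrt{D_j\,\langle S_j(\theta(x))\rangle}+\varepsilon\sqrt D+C_\varepsilon D. \tag{18}$$

*Proof.* Put $\sigma_j^x=|\phi_j^x|^2$, $\delta_j^x=2\operatorname{Re}\bar\phi_j^x(\psi_j-\phi_j^x)$ and $\tilde b_j=b_j+b_j^2$. By (14), $\langle\tilde b_j^2\rangle\le CD_j$, and at every point $y$

$$|\rho_j-\sigma_j^x|\le C(1+|y-x|)^{10}\,\tilde b_j(x),\qquad|\rho_j-\sigma_j^x-\delta_j^x|\le C(1+|y-x|)^{10}\,\tilde b_j(x)^2. \tag{19}$$

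*Step 1: separating the two spectra.* The nonzero wave vectors of perfect lattices of species $j$ lie on a fixed family of circles. By (2), the two families are disjoint, with gaps bounded below by an inverse power of the radius. So there are smooth radial functions $\zeta_1,\zeta_2\ge0$ with $\zeta_1+\zeta_2=1$, all of whose derivatives grow at most polynomially, such that $\zeta_j$ vanishes on the circles of species $j$.

Let $\mu_{12}$ be the cross-spectral measure of $\tilde\rho_1$ and $\tilde\rho_2$, so that $I=\int(\zeta_1+\zeta_2)\,d\mu_{12}$. Let $c=\min_j\ell_j^2/12$. The Schwartz multiplier $\zeta_1e^{-c|k|^2}$ annihilates $\sigma_1^x-1$. Evaluating its action on $\tilde\rho_1$ at $x$ and using (19) gives

$$\int\zeta_1^2e^{-2c|k|^2}d\mu_1\le CD_1 .$$

By (11), $\int e^{3c|k|^2}d\mu_2\le C$. The Cauchy-Schwarz inequality yields

$$\int_{|k|>R}\zeta_1\,d|\mu_{12}|\le Ce^{-cR^2/2}\sqrt{D_1}.$$

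Multiplying $\zeta_j$ by a wide radial cutoff, we obtain $n_j\in C_c^\infty$ with $0\le n_j\le\zeta_j$ and

$$|I-I_1-I_2|\le\varepsilon\sqrt D,\qquad I_1=\langle n_1[\tilde\rho_1]\,\tilde\rho_2\rangle,\quad I_2=\langle n_2[\tilde\rho_2]\,\tilde\rho_1\rangle .$$

*Step 2: linearizing in a window.* Let $\omega_L(y)=L^{-2}\omega(y/L)$. Convolution with $\omega_L$ does not change a mean. In the window around $x$, use $n_1[\tilde\rho_1]=n_1[\rho_1-\sigma_1^x]$. Replace $\rho_2$ by $\sigma_2^x$, and then $\rho_1-\sigma_1^x$ by $\delta_1^x$. By (19), the errors are at most $C_L\tilde b_1\tilde b_2$ and $C_L\tilde b_1^2$. Hence

$$|I_1-\langle J^x\rangle|\le C_LD,\qquad J^x=\int\omega_L(y-x)\,(\sigma_2^x-1)\,n_1[\delta_1^x]\,dy .$$

*Step 3: expressing $J^x$ through controlled frequencies.* Choose coordinates in which $x=0$ and $\phi_1^x$ has lattice $\Lambda$. Write $\delta=\delta_1^x$ and $\sigma_2^x=\sum c_Qe_Q$. Then

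$$J^x=\sum_{Q\ne0}\bar c_Q\int\hat\omega(Lp)\,(n_1\hat\delta)(Q+p)\,dp .$$

Only vectors $Q$ on finitely many circles of species 2 contribute. For large $L$, all relevant $Q+p$ lie in a compact set $\mathcal K$ that avoids $\Lambda$ and does not depend on the orientations.

Let $m$ be $\sqrt{W/g}$ times a smooth radial cutoff with values in $[0,1]$, compactly supported in $\{W>0\}$. Define $\mathsf M_m$ by the sum in (13), with $gm^2$ in place of $W$. As the cutoff increases to one, $\mathsf M_m\to\mathsf M$ uniformly. By Lemma 2 we can fix $m$ so that, near $\mathcal K$, $\mathsf M_m$ is invertible and

$$\chi_m:=g\,v_0^\dagger\mathsf M_m^{-1}v_0\le\chi+\varepsilon^2 .$$

Multiply (10) by $\bar\eta_K(m^2\sqrt g)(k+K)\,v_K$ and sum over $K$. The right side becomes $\mathsf M_m\mathbf a$. Solving for $\mathbf a$ and using $\hat\delta=\sqrt g\,v_0^\dagger\mathbf a$ gives, near $\mathcal K$,

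$$\hat\delta(k)=\sum_Kt_K(k)\,(m\hat\delta)(k+K),\qquad t_K=\bar\eta_K\sqrt{g(k)}\,(m\sqrt g)(k+K)\;v_0^\dagger\mathsf M_m^{-1}v_K. \tag{20}$$

The sum is finite, the $t_K$ are smooth, and $\sum_K|t_K|^2=\chi_m$.

Insert (20) into $J^x$ and freeze the coefficients at $p=0$. This gives

$$J^x=\int(\omega_L\Xi+Y_L)\,m[\delta]\,dy,\qquad\Xi=\sum_{Q\ne0}\sum_K\bar c_Q\,(n_1t_K)(Q)\,\bar e_{Q+K}.$$

The remainder $Y_L$ is a Schwartz function. It comes from the symbols $[(n_1t_K)(Q+p'/L)-(n_1t_K)(Q)]\,\hat\omega(p')$, which are $O(1/L)$ with all derivatives in $p'$. Thus

$$|Y_L(y)|\le C'L^{-3}(1+|y|/L)^{-3},$$

where $C'$ depends on $\varepsilon$ but not on $L$, $x$ or the state.

The frequencies $Q+K$ in $\Xi$ are distinct and uniformly separated, since they involve only finitely many circles of the two disjoint families. For large $L$ the cross terms therefore vanish, and

$$\int\omega_L|\Xi|^2=\sum_{Q\ne0}|c_Q|^2n_1(Q)^2\chi_m(Q)\le S_1(\theta(x))+\varepsilon^2 .$$

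*Step 4: averaging.* The multiplier $m$ annihilates $\sigma_1^x-1$. By (19), we may replace $m[\delta]$ by $m[\tilde\rho_1]$ at a cost $C_L\tilde b_1^2$. Because $m$ is radial, $m[\tilde\rho_1]$ is the same function for all windows. By (11), $\langle m[\tilde\rho_1]^2\rangle\le D_1$. Cauchy-Schwarz in $y$ and then in $x$ gives

$$|I_1|\le\sqrt{D_1}\,\Big(\sqrt{\langle S_1(\theta)\rangle}+\varepsilon+CC'/L\Big)+C_LD .$$

Fix $L$ large, treat $I_2$ in the same way, and rename $\varepsilon$. ∎

To finish the proof of Theorem 1, it suffices to consider states with $\Delta E\le\alpha^2$. Since $|I|\le\beta-1+D/2$, equation (17) gives $D=O(|\alpha|)$. Then (18) gives $|I|\le C\sqrt D$, and (17) improves the bound to $D=O(\alpha^2)$.

Insert (18) into (17), complete the squares in $\sqrt{D_j}$, and let $\varepsilon\to0$ after $\alpha\to0$. The result is

$$\Delta E\ge-\tfrac12\alpha^2\langle S(\theta(x))\rangle-o(\alpha^2),$$

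uniformly over these states. This proves (5).

For states within $o(\alpha^2)$ of the infimum, it also gives $\langle\max S-S(\theta(x))\rangle\to0$. Continuity of $S$ then gives the second statement in (6). The first follows from (14) and $D=O(\alpha^2)$. ∎

## V. Twist angle of the lithium-potassium mixture

We first bound the response function. Write $p=\sqrt t\,e^{i\vartheta}$, $A=ga$ and $\gamma=gG$, so that

$$a=2\sum_Kg(K)\cosh(K\cdot p)-\beta e^{t/2},\qquad G=\sum_Kg(K)e^{-K\bar p}. \tag{21}$$

Here $K_0^2=7.255197$. The shells $s=1,3,4$ have six points each, with weights $w,w^3,w^4$, where $w=g(K_0)=0.0265799$. The next weight is below $10^{-11}$. All decimals below can be checked by hand from these three shells.

Poisson summation gives $\sum|K|^2g(K)=\beta$, so $a$ has no term linear in $t$. Taylor expansion gives

$$a=\beta+0.11913\,t^2+(0.02978+0.00519\cos6\vartheta)\,t^3+R_a,\qquad G=\beta+0.08308\,\bar p^{\,6}+R_G .$$

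We have $|R_G|\le8\times10^{-5}t^6$ for $t\le K_0^2/3$, and $R_a\le0.009\,t^4$ for $t\le0.2$. For $t\le2$ we also have $R_a\ge0.0008\,t^4$. Indeed, all Taylor terms of $\cosh$ are nonnegative, the eighth-order term of the first shell contributes at least $0.0046\,t^4$, and the remainder of $\beta e^{t/2}$ is at most $0.0038\,t^4$.

**Lemma 4.** *Let $P(t)=e^{t/2}/[t^2(0.119-0.06t)]$. Then*

$$A-|\gamma|\ge1/P(t)\qquad(0<t\le1.95), \tag{22}$$

$$A-|\gamma|\le e^{-t/2}t^2\big[0.1192+(0.030-0.078\cos6\vartheta)t+0.01t^2\big]\qquad(t\le0.2). \tag{23}$$

*Moreover, $A-|\gamma|\ge0.05$ when $\operatorname{dist}(p,\Lambda)^2\ge1.95$. In particular, $A-|\gamma|\ge7\times10^{-4}\operatorname{dist}(p,\Lambda)^4$ everywhere.*

*Proof.* The expansions give (22) by the triangle inequality, and (23) by $|G|\ge\operatorname{Re}G$.

Both $A$ and $|\gamma|$ are $\Lambda$-periodic. In the hexagonal cell around the origin, $t\ge1.95$ forces $\cos6\vartheta\le0$, while $t\le K_0^2/3$. Hence $|G|\le1.668$ and $|\gamma|\le0.63$. On the other hand,

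$$A=2\sum_Kg(K)\cos(K\wedge p)-\beta\ge2(1-3w-0.0002)-\beta>0.68.\qquad∎$$

*Proof of Theorem 2.* We show that $S_j(27°)>S_j(\theta)$ for both $j$ and all $\theta\notin(25°,28°)$. Write $\chi=gX$. For $q=K+p$ with $K\in\Lambda$,

$$X(q)=\frac{1+\cos\Phi}{A+|\gamma|}+\frac{1-\cos\Phi}{A-|\gamma|},\qquad\Phi=\arg G(p)-K\wedge p. \tag{24}$$

If $\tau$ is the angle between $q$ and $K$, put $t_0=(|q|-|K|)^2$ and $\kappa=|q||K|$. Then

$$t=t_0+2\kappa(1-\cos\tau),\qquad (K\wedge p)^2=\kappa^2\sin^2\tau\le\kappa(t-t_0).$$

Four close approaches to $\Lambda$ matter.

| Row | Term of (4) | $s(q)$ | $s(K)$ | $\tau$ | $t_0$ | $\kappa$ |
|---|---|---|---|---|---|---|
| 1 | $S_1$, shell 1 | $r$ | 3 | $30°-\theta$ | 0.09295 | 23.188 |
| 2 | $S_1$, shell 1 | $r$ | 4 | $\theta$ | 0.17377 | 26.775 |
| 3 | $S_2$, shell 3 | $3/r$ | 1 | $30°-\theta$ | 0.027298 | 6.8102 |
| 4 | $S_2$, shell 4 | $4/r$ | 1 | $\theta$ | 0.05104 | 7.864 |

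*Upper bounds.* We have $X\le2/(A-|\gamma|)$, and $P$ is log-convex. Lemma 4 therefore gives $X\le219$ for $0.33\le t\le1.86$. It also gives $X\le700$ whenever $\operatorname{dist}(q,\Lambda)^2\ge0.33$.

For $t\le0.33$, the first term of (24) is at most $1.03$, and $|\arg G|\le0.073\,t^3$. Use $1-\cos z\le\frac12z^2e^{-z^2/12}$, whose right side increases in $z^2$ for $z^2\le12$. In all four rows this gives

$$X\le U+2,\qquad U=\tfrac12\kappa(t-t_0)\,e^{-\kappa(t-t_0)/12}P(t)\le11.9\,\frac{\kappa}{8t_0}.$$

In rows 2 and 4 it follows that $X\le232$ for $t\le0.33$.

The logarithmic derivative of $U$ is $(t-t_0)^{-1}-2/t-\kappa/12$ plus a number in $[1,1.11]$. In rows 1 and 3, $U$ therefore increases for $t\le4t_0/3$, which covers $\tau\le2°$. It decreases for $5t_0/2\le t\le0.33$, which covers the part of this range with $\tau\ge5°$. Direct substitution gives the first three columns below.

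| Row | $U(1.8°)$ | $U(2°)$ | $U(5°)$ | $X(3°)$ |
|---|---|---|---|---|
| 1 | | $<201$ | $<224$ | $>240$ |
| 3 | $<172$ | $<194$ | $<250$ | $>244$ |

*Lower bounds at $\tau=3°$.* The last column follows from (23) and (24). In row 1, $t=0.15650$, $1-\cos\Phi\ge0.6500$ and $\cos6\vartheta\ge0.39$, so the bracket in (23) is at most $0.1194$. In row 3, $t=0.045964$, $1-\cos\Phi\ge0.0628$, and the bracket is at most $0.1242$.

*Distant shells.* Measure $S_1$ in units of $6w^{1+r}$ and $S_2$ in units of $6w^{3+3/r}$. Consider the shells $n\ge3$ of $S_1$ and $n\ge7$ of $S_2$. Their distance from $\Lambda$ is at least $0.04K_0$ for $n\le4$ and $n\le16$, respectively. It is always at least $2\times10^{-5}K_0/\sqrt n$, because the left side of (2) is at least $10^{-4}$. With $X\le3000/\operatorname{dist}^4$, these shells contribute less than $0.5$ to each sum.

*The sum $S_1$.* Use row 2 for $\theta\le14.2°$ and row 1 otherwise. Then $t\le1.86$ throughout. The bounds above give $S_1<233$ outside $(25°,28°)$, while $S_1(27°)>240$.

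*The sum $S_2$.* Its first shell has $t=K_0^2/r=2.130811$. Expanding (21) in angular harmonics, with $\cosh(z\cos\vartheta)=I_0(z)+2\sum_{j\ge1}I_{2j}(z)\cos2j\vartheta$, gives

$$a=2.06811+0.08328\cos6\theta+0.00001\cos12\theta+\dots,$$

$$G=1.15960+0.80375\,e^{-6i\theta}+0.00724\,e^{-12i\theta}-0.00001\,e^{-18i\theta}+\dots$$

The omitted coefficients are below $10^{-7}$ and decay rapidly. Put $\tau=30°-\theta$ and $u=1-\cos6\tau$. Then

$$\frac2\chi=a+\operatorname{Re}G-\frac{(\operatorname{Im}G)^2}{a-\operatorname{Re}G}=2.3479\ldots+u\,\Gamma(u),$$

where, to within $5\times10^{-4}$,

$$\Gamma(u)=0.8580+0.0145u-\frac{(2-u)(0.7893+0.0145u)^2}{1.6218-0.6916u-0.0145u^2}.$$

Comparing polynomial coefficients shows that the fraction is at most $0.7683$ on $[0,2]$. So $\Gamma\ge0.089$ everywhere. At $\tau=3°$, $\Gamma\le0.093$.

In our units, the first shell contributes a constant minus

$$V(\tau)=29467\,\frac{u\Gamma}{2.3479+u\Gamma}\ \ge0 .$$

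Thus $V(3°)<58$, while $V>19$ for $\tau\ge1.8°$ and $V>148$ for $\tau\ge5°$.

Shell 4 has relative weight $w^{1+1/r}<0.00916$. Together with the distant shells it contributes between 0 and 7. Omitting the constant, we have $S_2(27°)>244-58=186$, whereas

- for $\tau\le1.8°$, $S_2<174+7=181$;
- for $1.8°\le\tau\le2°$, $S_2<196+7-19=184$;
- for $\tau\ge5°$, $S_2<252+7-148=111$.

Both sums are therefore larger at 27° than anywhere outside $(25°,28°)$. The same holds for every positive combination of them. ∎

## VI. Conclusion

We have determined the weak-coupling structure of two-species vortex matter in the lowest Landau level for almost every mass ratio, with no assumption of periodicity. The second-order energy is independent of the relative displacement of the two lattices, but it selects their relative angle. Only 0° and 30° are equivalent to their mirror images, so the lithium-potassium ground state is locally chiral. The two handednesses have the same energy, and domains of both may coexist.

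The results concern the bulk mean-field model as $\alpha\to0$. The proof gives no explicit range of $\alpha$, and it excludes resonant mass ratios, where undistorted lattices can share wave vectors. The clouds of [5] held few vortices and were not in the LLL regime, and we do not model their formation and decay data. The twist of 25° to 28° is a prediction for larger, rapidly rotating mixtures, where it could be read directly from simultaneous images of the two species.

## Reference

1. G. Di Fratta, V. V. Slastikov, arXiv:2611.17543 (2026).
2. Q. Cheng, *The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability*, arXiv:2612.12459 (2026).
3. OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint, github.com/openai/math (2026).
4. G. Di Fratta, V. V. Slastikov, arXiv:2612.25476 (2026).
5. X.-C. Yao, *et al.*, arXiv:1606.01717; Phys. Rev. Lett., **117,** 145301 (2016).
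6. E. J. Mueller, T.-L. Ho, Phys. Rev. Lett., **88,** 180403 (2002).
7. S. Luo, J. Wei, arXiv:2004.13882 (2020); arXiv:2610.12203 (2026).
8. Y. Jiang, R. Qi, Z.-Y. Shi, H. Zhai, Phys. Rev. Lett., **118,** 080403 (2017).
9. R. Barnett, G. Refael, M. A. Porter, H. P. Büchler, New J. Phys., **10,** 043030 (2008).
10. M. Schubert, *et al.*, arXiv:2612.30610 (2026).
11. L. Mingarelli, R. Barnett, Phys. Rev. Lett., **122,** 045301 (2019).
12. A. D. Novaco, J. P. McTague, Phys. Rev. Lett., **38,** 1286 (1977).
13. J. Sinova, C. B. Hanna, A. H. MacDonald, Phys. Rev. Lett., **89,** 030403 (2002).
14. G. B. Folland, *Harmonic Analysis in Phase Space* (Princeton University Press, Princeton, 1989).
15. S. M. Sussman, IRE Trans. Inf. Theory, **8,** 246 (1962).
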